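# Divisibility of solution varieties of systems of equations in algebraic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the exponent-sum matrix of a system of equations over an affine algebraic group has rank smaller than the number of unknowns. Klyachko and Ryabtseva bounded the dimension of the solution variety from below by that of the centraliser $H$ of the coefficients. They asked whether the class of $H$ divides the class of this variety in the Grothendieck ring. We replace the inequality in their main theorem by a factorisation. In the Grothendieck ring of rational Chow motives, in any characteristic, the class of the solution variety is the class of $H^\circ$ times that of an explicitly defined variety. For solvable $H^\circ$ the factorisation holds by cutting and pasting, and solvability is necessary for this. Namely, in characteristic zero, the class of a connected affine group $G$ divides that of $\operatorname{Hom}(F,G)$ in the Grothendieck ring of varieties, for all finitely generated $F$ with infinite abelianisation, if and only if $G$ is solvable.

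## 1. Introduction

**Klyachko–Ryabtseva theorem** [KR20]. *Consider a system of equations over an affine algebraic group whose matrix has rank smaller than the number of unknowns. Then no irreducible component of its solution variety has smaller dimension than the centraliser of the coefficients.*

An *equation* over $G$ has the form $v=1$ with $v\in G*F(x_1,\dots,x_m)$. Its *coefficients* are the elements of $G$ occurring in $v$. The *matrix* of a system has one row for each equation, listing the exponent sums of the unknowns. The number of unknowns is always finite.

The model for this theorem is a result of Klyachko and Mkrtchyan [KM14]: over a finite group, under the same rank condition, the order of the centraliser divides the number of solutions. That result extends theorems of Solomon [Solo69] and of Gordon and Rodriguez-Villegas [GRV12]; see also [KM17] and [BKV19]. An inequality is much weaker than divisibility, and the following problem was posed in [KR20], where it is credited to the referee.

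**Question.** *Under the rank condition, does the class of the centraliser divide the class of the solution variety in the Grothendieck ring of varieties?*

We write $[Y]$ for the class of $Y$ in this ring $K_0(\mathrm{Var})$ and put $\mathbb L=[\mathbb A^1]$. We write $\mu(Y)$ for the class of $Y$ in the Grothendieck ring $K_0(\mathrm{Mot})$ of Chow motives with rational coefficients. The positive part of our answer is as follows.

**Theorem 1.** *Let $\Phi$ be the solution variety of a system of equations over an affine algebraic group, and let $H$ be the centraliser of the coefficients. If the matrix of the system has rank smaller than the number of unknowns, then there is a variety $Q$ such that*

1. *$\mu(\Phi)=\mu(H^\circ)\,\mu(Q)$;*
2. *if $H^\circ$ is solvable, then $\Phi$ and $H^\circ\times Q$ are equidecomposable;*
3. *$Q$ has a constructible map onto a variety all of whose fibres are finite, of cardinality divisible by $|H:H^\circ|$.*

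For a finite group this is the theorem of [KM14].

**Corollary.** *Under the same assumptions, in characteristic zero, the class of a Borel subgroup of $H$ divides $[\Phi]$ in $K_0(\mathrm{Var})$. Over $\mathbb C$, the Hodge–Deligne polynomial of $H^\circ$ divides that of $\Phi$, and the value of the quotient at $(1,1)$ is divisible by $|H:H^\circ|$.*

One cannot write $H$ instead of $H^\circ$ in Assertion 1. The commuting pairs in $\mathrm O_2(\mathbb C)$ have class $(\mathbb L-1)^2+6(\mathbb L-1)=(\mathbb L-1)(\mathbb L+5)$, while $[\mathrm O_2]=2(\mathbb L-1)$. So the substance of the Question concerns connected groups, for which the answer is the following.

**Theorem 2.** *For a connected affine algebraic group $G$ in characteristic zero, the following conditions are equivalent:*

- *$G$ is solvable;*
- *$[G]$ divides $[\operatorname{Hom}(F,G)]$ in $K_0(\mathrm{Var})$ for every finitely generated group $F$ with infinite abelianisation.*

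*If $G$ is not solvable, then divisibility fails for some finitely presented $F$, even after $\mathbb L$ and all nonzero integers are inverted.*

The second condition is exactly the Question for coefficient-free systems over $G$. In the smallest case one equation suffices.

**Example.** *The class of the solution variety of $[a,\,bab^3ab]=1$ in $\mathrm{SL}_2(\mathbb C)$ is not divisible by $\mathbb L+1$, and hence not by $[\mathrm{SL}_2]=\mathbb L(\mathbb L-1)(\mathbb L+1)$.*

Thus the Borel subgroup in the Corollary is optimal for $\mathrm{SL}_2$. We do not know whether Theorem 2 holds in positive characteristic.

The closest precedent for Theorem 2 is Ekedahl's discovery that the class of a $\mathrm{PGL}_n$-torsor need not be $[\mathrm{PGL}_n]$ times the class of the base [Eke09]. Our invariant follows the method of Poonen [Poo02] and Ekedahl: it distinguishes isogenous abelian varieties, which rational motives cannot do. Theorem 1 may be viewed as a geometric form of Burnside's orbit-counting lemma. For $F=N\times\mathbb Z$, the quotient stack $\operatorname{Hom}(F,G)/G$ is an inertia stack, and classes of such stacks were studied in [BR16].

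Theorem 1 follows from the *Main theorem* of Section 2, which has the same hypotheses as the main theorem of [KR20] and implies it.

**Notation and conventions.** The ground field $k$ is algebraically closed, of any characteristic unless stated otherwise. Varieties are reduced and quasi-projective, but may be reducible. Algebraic subgroups are closed and reduced, and $H^\circ$ is the identity component of $H$. We put $x^y=y^{-1}xy$, and $C(X)$ is the centraliser of $X$.

A map between constructible sets is *constructible* if its graph is. Two sets are *equidecomposable*, written $Y\simeq Y'$, if there is a constructible bijection between them. In characteristic zero this means that they can be cut into isomorphic locally closed pieces, so that $[Y]=[Y']$. In characteristic $p$ the pieces are matched up to purely inseparable maps. The invariant $\mu$ is additive, is multiplicative, and takes a smooth projective variety to its motive. Its construction is recalled in Section 5.

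## 2. Main theorem

We use the terminology of [KM17] and [KR20]. An *indexed group* is a group $F$ with an epimorphism $\deg\colon F\to\mathbb Z$. Fix an element $x\in F$ of degree one. For a homomorphism $\phi\colon F\to G$ and a subgroup $H\subseteq G$, the *$\phi$-core* of $H$ is
$$H_\phi=\bigcap_{f\in F}H^{\phi(f)}\ \cap\ C\bigl(\phi(\ker\deg)\bigr).$$
For $g\in H$ and $h\in H_\phi$, define homomorphisms ${}^g\phi$ and $\phi*h$ by
$${}^g\phi(f)=g\phi(f)g^{-1},\qquad(\phi*h)(nx^d)=\phi(n)\bigl(\phi(x)h\bigr)^d\quad(n\in\ker\deg).$$
For algebraic $G$ and $H$, we call the set
$$\{{}^g(\phi*h)\mid g\in H^\circ,\ h\in (H_\phi)^\circ\}$$
the *leaf* of $\phi$.

**Main theorem.** *Let $F$ be a finitely generated indexed group, and let $H$ be an affine algebraic subgroup of an algebraic group $G$. Let $\Phi\subseteq\operatorname{Hom}(F,G)$ be a subvariety such that*

I. *${}^g\phi\in\Phi$ for all $\phi\in\Phi$ and $g\in H$;*

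II. *$\phi*h\in\Phi$ for all $\phi\in\Phi$ and $h\in H_\phi$.*

*Then the leaves in $\Phi$ are irreducible, have dimension $\dim H$, and are the fibres of a constructible map from $\Phi$ onto a variety $Q$. Moreover,*

1. *$\mu(\Phi)=\mu(H^\circ)\,\mu(Q)$ in $K_0(\mathrm{Mot})$;*
2. *if $H^\circ$ is solvable, then $\Phi\simeq H^\circ\times Q$;*
3. *$Q$ has a constructible map onto a variety all of whose fibres are finite, of cardinality divisible by $|H:H^\circ|$.*

Every component of $\Phi$ contains a leaf, namely the leaf of any of its points that lies on no other component. This recovers the main theorem of [KR20], which says that each component has dimension at least $\dim H$. For finite $G$ we have $Q=\Phi$, and Assertion 3 is the main theorem of [KM17] for finite groups.

The theorem is sharp in the following sense. *In characteristic zero, $[H]$ divides $[\Phi]$ in $K_0(\mathrm{Var})$ for all $G$, $F$ and $\Phi$ as above if and only if $H$ is connected and solvable.* For connected $H$, this is Assertion 2 together with Theorem 2. For disconnected $H$, take $F=\mathbb Z$ and $\Phi=G=\mathrm{GL}_n\supset H$. The virtual Poincaré polynomial of $\mathrm{GL}_n$ is monic, so it is not divisible by $|H:H^\circ|$.

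## 3. Proof of Theorem 1

By Noetherianity, we may choose a finite subsystem with the same solutions. We may also choose finitely many coefficients $c_1,\dots,c_s$ that include those of the subsystem and have centraliser $H$. Let $F$ be the free group on $x_1,\dots,x_m,y_1,\dots,y_s$. Replacing $c_j$ by $y_j$ turns the left-hand sides of the subsystem into elements $v_i\in F$, and
$$\Phi=\{\phi\colon F\to G\mid\phi(y_j)=c_j,\ \phi(v_i)=1\text{ for all }i,j\}.$$

The kernel of the matrix contains a primitive integer vector $(d_1,\dots,d_m)$. Put $\deg x_i=d_i$ and $\deg y_j=0$. All $y_j$ and $v_i$ have degree zero, which gives Condition II. Condition I holds because $H$ centralises the $c_j$. So the main theorem applies.

For the Corollary, note that Conditions I and II pass from $H$ to any closed subgroup, and apply Assertion 2 to a Borel subgroup. The Hodge–Deligne polynomial factors through $\mu$, so the quotient in question is the polynomial of $Q$. Its value at $(1,1)$ is the Euler characteristic of $Q$, which is divisible by $|H:H^\circ|$ by Assertion 3. ∎

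## 4. Proof of Theorem 2

For solvable $G$, divisibility follows from Theorem 1. For the converse we may assume that $k=\mathbb C$. Indeed, $G$ and any identity in $K_0(\mathrm{Var})$ are defined over countable algebraically closed fields, which embed compatibly into $\mathbb C$.

We first construct an invariant, then compute it for the Example, and finally transfer the Example to an arbitrary non-solvable group.

### An additive invariant

Define four smooth projective curves by their function fields:
$$\mathbb C(E)=\mathbb C\bigl(t,\sqrt{t(t-3)},\sqrt{(t+1)(t-4)}\bigr),\qquad\mathbb C(\tilde E)=\mathbb C(E)\bigl(\sqrt{t(t-4)}\bigr),$$
$$\mathbb C(\Delta)=\mathbb C(E)(\sqrt t),\qquad\mathbb C(\tilde\Delta)=\mathbb C(\tilde E)(\sqrt t)=\mathbb C\bigl(\sqrt{t+1},\sqrt t,\sqrt{t-3},\sqrt{t-4}\bigr).$$
By the Hurwitz formula, $E$ and $\tilde E$ have genus one. The double covers $\Delta\to E$ and $\tilde\Delta\to\tilde E$ are ramified over $t=\infty$.

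Decompose $H^1(\tilde\Delta,\mathbb Q)$ under the Galois group $(\mathbb Z/2)^4$ of $\tilde\Delta$ over the $t$-line. This shows that the Jacobian of $\tilde\Delta$ is isogenous to a product of five elliptic curves. They are the double covers of the line branched at four of the five points $-1,0,3,4,\infty$, and their $j$-invariants are as follows.

| omitted point | $\infty$ | $-1$ or $4$ | $0$ or $3$ |
|---|---|---|---|
| $j$ | $241^3/15^2$ | $2^4\cdot13^3/3^2$ | $2^4\cdot21^3/5^2$ |

The first curve is a quotient of $E$. Its $j$-invariant is not integral, so $E$ has no complex multiplication. The set of primes at which $j$ is not integral is an isogeny invariant, so $E$ is not isogenous to the other four curves. Hence *$E$ occurs exactly once, up to isogeny, in each of the Jacobians of $\Delta$ and $\tilde\Delta$.*

Put $\Lambda=H^1(E,\mathbb Z)$. For a torsion-free integral Hodge structure $V$ of weight one, let $V'$ be the sum of the images of all morphisms $\Lambda\to V$. Let $\nu(V)$ be the exponent of $2$ in the order of the torsion subgroup of $V/V'$. The function $\nu$ is additive on direct sums, and it vanishes if $\Lambda_{\mathbb Q}$ does not embed in $V_{\mathbb Q}$. For a smooth projective variety $X$, put
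$$\lambda(X)=\sum_i\nu\Bigl(\bigl(H^{2i+1}(X,\mathbb Z)/\mathrm{torsion}\bigr)(i)\Bigr)\,u^i\in\mathbb Z[u].$$

By Bittner's theorem [Bit04], the group $K_0(\mathrm{Var})$ is generated by smooth projective varieties, subject only to the blow-up relations. The formulas for the integral cohomology of blow-ups and projective bundles show that $\lambda$ respects these relations. So we obtain an additive map
$$\lambda\colon K_0(\mathrm{Var})\to\mathbb Z[u],\qquad\lambda(\mathbb Lm)=u\lambda(m),\qquad\lambda(1)=0.$$
Let $\delta(m)$ be the value of $\lambda(m)$ at $u=-1$. Then $\delta$ vanishes on $\mathbb Z[\mathbb L]$ and on all multiples of $\mathbb L+1$.

A ramified double cover of curves is surjective on $H_1(-,\mathbb Z)$. Hence $\Lambda$ is saturated in $H^1(\Delta,\mathbb Z)$, and $\tilde\Lambda=H^1(\tilde E,\mathbb Z)$ is saturated in $H^1(\tilde\Delta,\mathbb Z)$. As $E$ occurs only once, these sublattices contain the images of all morphisms from $\Lambda$. The group $\operatorname{Hom}(\Lambda,\tilde\Lambda)\cong\mathbb Z$ is generated by the pull-back map, whose image has index two. Therefore
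$$\lambda(\Delta)=0,\qquad\lambda(\tilde\Delta)=1.\tag{1}$$

### The group $\mathrm{SL}_2$

Put $w=w(a,b)=bab^3ab$. Let $I\subset\mathrm{SL}_2^2$ be the set of solutions of $[a,w]=1$ that have no common eigenvector.

**Lemma 1.** $\delta(I)=2$.

*Proof.* Put $y=\operatorname{tr}b$, $z=\operatorname{tr}ba$ and $v=\operatorname{tr}b^2a$. These are the Fricke coordinates of the pair $(b,ba)$, so
$$\kappa=\operatorname{tr}[a,b]=y^2+z^2+v^2-yzv-2.$$
The pairs without a common eigenvector form a principal $\mathrm{PGL}_2$-bundle over the set $\{\kappa\ne2\}\subset\mathbb A^3$.

For $g,c\in\mathrm{SL}_2$, the Cayley–Hamilton theorem gives $gcg=\operatorname{tr}(gc)g+c-\operatorname{tr}c$. Apply this twice, and use $b^3=(y^2-1)b-y$. Modulo the span of $1$ and $a$, we get
$$w\equiv\bigl(\operatorname{tr}(bab^3a)+y^2-1\bigr)\,b.$$
Since $\operatorname{tr}(bab^3a)=z(yv-z)-(y^2-2)$, it follows that
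$$aw-wa=(1+yzv-z^2)(ab-ba).$$
So $I$ is a principal $\mathrm{PGL}_2$-bundle over the open subset $\kappa\neq2$ of the irreducible surface
$$S\colon\ z^2-yzv=1.$$
On $S$ we have $\kappa-2=y^2+v^2-3$, and $\mathbb C(S)=\mathbb C(y,z)$.

The quotient $P$ of $I$ by a Borel subgroup of $\mathrm{PGL}_2$ is a smooth conic bundle over this open subset. Torsors under connected solvable groups are Zariski locally trivial, so $[I]=\mathbb L(\mathbb L-1)[P]$. It remains to show that $\delta(P)=1$.

The generic fibre of $P$ is the conic of the quaternion algebra generated by $a$ and $b$. The elements $b-b^{-1}$ and $ab-ba$ anticommute, and their squares are $y^2-4$ and $\kappa-2$ (cf. [CRS22]). Multiplying $\kappa-2$ by $y^2z^2$, we find that the Brauer class of this algebra is
$$\alpha=(y^2-4,\ f),\qquad f=(z^2+1)^2+(y^2-4)(y^2+1)z^2.$$

We determine the divisorial valuations of $\mathbb C(S)$ at which $\alpha$ ramifies.

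First suppose that the valuation is nontrivial on $\mathbb C(y)$, with centre $y_0\in\mathbb P^1$. If $y_0\ne\pm2$, then $y^2-4$ is a square in the completion. If $y_0=\pm2$, then $-(y^2+1)$ is a square there, so $f$ is a norm from the extension by $\sqrt{y^2-4}$. In both cases $\alpha$ splits over the completion.

Now suppose that the valuation is trivial on $\mathbb C(y)$. Then $\alpha$ can ramify only along $f=0$. Putting $t=y^2$, we have on this curve
$$v^2=3-t,\qquad(2z-yv)^2=y^2v^2+4=-(t+1)(t-4).$$
So $f$ is irreducible of degree four over $\mathbb C(y)$, and the curve is birational to $\Delta$. The residue of $\alpha$ along it is $t-4$, which defines the double cover $\tilde\Delta\to\Delta$.

We use the theorem on standard models ([Sar83]; see also [AM72] and [Pro18]). It says that a conic over the function field of a surface is the generic fibre of a flat conic bundle $X\to S'$, with $X$ and $S'$ smooth and projective, such that:

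- the degenerate fibres lie exactly over the curves along which the Brauer class ramifies;
- the general fibre over such a curve is a pair of lines, and these lines are parametrised by the double cover given by the residue.

In our case $S'$ is rational, and there is exactly one such curve, birational to $\Delta$. The part of $X$ over it has class $\mathbb L[\tilde\Delta]+[\Delta]$ modulo $\mathbb Z[\mathbb L]$. The bundles $X$ and $P$ agree over a dense open subset of the base. By Tsen's theorem, a smooth conic bundle over a base of dimension at most one has class divisible by $\mathbb L+1$. Hence, by (1),
$$\delta(X)=\delta(P)+\delta\bigl(\mathbb L[\tilde\Delta]+[\Delta]\bigr)=\delta(P)-1.$$

Finally, pass to the Grothendieck group of *rational* Hodge structures. There a smooth conic bundle has class $1+\mathbb L$ times that of its base, by the Leray–Hirsch theorem. Modulo Tate structures, the class of $X$ is therefore
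$$(1+\mathbb L)([S']-[\Delta])+\mathbb L[\tilde\Delta]+[\Delta]\equiv\mathbb L([\tilde\Delta]-[\Delta]).$$
Since $E$ occurs once in each of the two Jacobians, no Tate twist of $\Lambda_{\mathbb Q}$ occurs in the cohomology of $X$. Thus $\lambda(X)=0$, and $\delta(P)=1$. ∎

Call a constructible $\mathrm{SL}_2$-set *negligible* if it has an equivariant constructible map to $\mathbb P^1$. The class of such a set is divisible by $\mathbb L+1$, so $\delta$ vanishes on it. For instance, a conjugation-invariant set of tuples is negligible if each tuple has a non-central entry whose trace lies in a fixed finite set: choose one eigenvalue for each trace and take the eigenline.

*Proof of the Example.* The non-commuting solutions outside $I$ have a unique common eigenline, so they form a negligible set. Commuting pairs with $a=\pm1$ contribute $2[\mathrm{SL}_2]$, and the other commuting pairs with $\operatorname{tr}a=\pm2$ are negligible.

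For the remaining $a$, the centraliser is the conic $\{\xi+\eta a\mid\xi^2+\xi\eta\operatorname{tr}a+\eta^2=1\}$. It has the point $(1,0)$, and its points at infinity correspond to the eigenlines of $a$. So these pairs contribute a multiple of $\mathbb L+1$ minus the class of a negligible set. Thus $\delta$ takes the value $2$ on the whole solution variety. ∎

We also need a variant of $I$. Let $D\subset\mathrm{SL}_2^2$ consist of the pairs that generate a dense subgroup and satisfy $[a,w]=\pm1$. Density is an open condition here, by (ii) below. Then
$$\delta(D)=2,\tag{2}$$
because $D$ and $I$ differ by negligible sets. Indeed, $[a,w]=-1$ forces $\operatorname{tr}a=0$. If a pair in $I$ is not dense, then its image in $\mathrm{PGL}_2$ lies in the normaliser of a torus or in $A_4$, $S_4$ or $A_5$. In that case the image of $a$ or of $b$ has order between $2$ and $5$.

### Arbitrary non-solvable groups

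Let $G$ be connected and non-solvable, with a maximal torus $T$ of dimension $r$. For a prime $\ell$, let $Z\subset G^{r-1}$ be the set of tuples that generate a subgroup isomorphic to $(\mathbb Z/\ell)^{r-1}$. If $r=1$, then $Z$ consists of the empty tuple.

**Lemma 2.** *For large $\ell$, the set $Z$ is a finite union of conjugacy classes. The centraliser $C$ of each tuple in $Z$ is the centraliser of a torus. Either $C$ is solvable, or its quotient by the connected radical is $\mathrm{SL}_2$ or $\mathrm{PGL}_2$. The second possibility occurs.*

*Proof.* Let $A$ be the subgroup generated by the tuple, and let $G=U\rtimes G_1$ be a Levi decomposition. After conjugation, $A\subset G_1$. If $\ell$ is not a torsion prime of $G_1$, then $A$ lies in a torus and $C_{G_1}(A)$ is connected [Ste75, Theorem 2.28]. So we may assume that $A\subset T$, which proves finiteness. Moreover, $C=C_U(A)\rtimes C_{G_1}(A)$ is connected.

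Take $\ell$ so large that the nonzero weights of $T$ in $\operatorname{Lie}G$ remain nonzero modulo $\ell$, and non-proportional weights remain non-proportional. The characters of $T$ that are trivial on $A$ form a line modulo $\ell$.

If no nonzero weight is trivial on $A$, then $C=C(T)$ is solvable. Otherwise all such weights are multiples of one primitive character. Its kernel $T_1$ is a torus of codimension one containing $A$. Comparing Lie algebras gives $C=C(T_1)$, which has semisimple rank at most one.

To obtain a non-solvable $C$, take for $A$ the $\ell$-torsion of the connected kernel of a root of $G_1$. ∎

Fix such an $\ell$. For non-solvable $C$, let $\pi\colon C\to\mathrm{PGL}_2$ be the natural epimorphism; its kernel is solvable. Let $\Psi$ be the set of tuples $(\mathbf z,a,b,c)$ such that $\mathbf z\in Z$, the group $C=C(\mathbf z)$ is non-solvable, $a,b,c\in C$, and the conditions of the appropriate case below hold.

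*Case 1: the semisimple quotient of every non-solvable $C$ is $\mathrm{SL}_2$.* We require that $\pi\langle a,b\rangle$ be dense and that
$$\pi([a,w(a,b)])=\pi(c)=1.$$

*Case 2: the semisimple quotient of some $C$ is $\mathrm{PGL}_2$.* We require that $\pi\langle a^2,b^2\rangle$ be dense and that
$$\pi([a^2,w(a^2,b^2)])=\pi(c^2)=\pi((ca^2)^2)=\pi((cb^2)^2)=1.$$

These conditions can be expressed by equations and their negations. Let $N$ denote $\langle a,b\rangle$ in Case 1 and $\langle a^2,b^2\rangle$ in Case 2.

(i) Solvable subgroups of $G$ have bounded derived length, by Zassenhaus's theorem. So the solvability of the subgroup generated by the values of a given family of words is expressed by a system of equations whose left-hand sides are iterated commutators. By Noetherianity, finitely many of them suffice.

(ii) A proper closed subgroup of $\mathrm{PGL}_2$ is solvable or isomorphic to $A_5$, and a nontrivial normal subgroup of a dense subgroup is dense. Hence the conditions "$C$ is non-solvable and $\pi(N)$ is dense" hold if and only if the thirtieth powers of the elements of $N$ generate a non-solvable group.

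(iii) If $\pi(N)$ is dense and $g\in C$, then $\pi(g)=1$ if and only if the $N$-conjugates of $g$ generate a solvable group.

The remaining conditions either involve only $\mathbf z$ or say that $a,b,c$ commute with $\mathbf z$. Thus $\Psi=\Phi_0\setminus(\Phi_1\cup\dots\cup\Phi_s)$, where each $\Phi_i$ is the solution set of a finite coefficient-free system, and $a$ has exponent sum zero in every equation. By inclusion–exclusion, $[\Psi]$ is an integer combination of classes $[\operatorname{Hom}(F,G)]$, where each $F$ is finitely presented and has infinite abelianisation.

By the Bruhat decomposition, $[G]=p(\mathbb L)$ for some nonzero polynomial $p$. It now suffices to show that the rational function $\lambda(\Psi)/p(u)$ has a pole at $u=-1$. Then the same is true for one of these varieties $\operatorname{Hom}(F,G)$, and no element $n\mathbb L^i[\operatorname{Hom}(F,G)]$ with $n\neq0$ is a multiple of $[G]$.

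Let $\mathbf z_j$ represent the conjugacy classes in $Z$ with non-solvable centralisers $C_j$, and let $R_j$ be the connected radical of $C_j$. Let $\Psi_j$ be the part of $\Psi$ over the class of $\mathbf z_j$. Its fibre $\Theta_j$ over $\mathbf z_j$ is the full preimage of a set $\bar\Theta_j\subset(C_j/R_j)^3$.

The map $G\to G/C_j$ is Zariski locally trivial, since $C_j$ is the centraliser of a general cocharacter of a torus [CGP15, Proposition 2.1.8]. The map $C_j\to C_j/R_j$ is also Zariski locally trivial. Therefore
$$[G][\Theta_j]=[C_j][\Psi_j],\qquad[\Theta_j]=[R_j]^3[\bar\Theta_j],\qquad[C_j]=[R_j](\mathbb L^3-\mathbb L).$$
Write $[R_j]=p_j(\mathbb L)$, where $p_j(u)$ is a product of powers of $u$ and $u-1$. Then
$$\frac{\lambda(\Psi)}{p(u)}=\frac1{u^3-u}\sum_jp_j(u)^2\,\lambda(\bar\Theta_j).$$
Since $p_j(-1)^2>0$, it remains to check that all the numbers $\delta(\bar\Theta_j)$ are nonnegative and that one of them is positive.

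In Case 1 we have $\bar\Theta_j=D\times\{\pm1\}$, so $\delta(\bar\Theta_j)=4$ by (2).

In Case 2, suppose first that $C_j/R_j=\mathrm{SL}_2$. The element $c$ is not central, for otherwise $\pi(N)$ would be generated by two elements of order at most two and could not be dense. So $c$ has order four, and $\bar\Theta_j$ is negligible.

Suppose now that $C_j/R_j=\mathrm{PGL}_2$. The map $g\mapsto g^2/\det g$ is a bijection
$$\{g\in\mathrm{PGL}_2\mid g^2\ne1\text{ or }g=1\}\longrightarrow\{h\in\mathrm{SL}_2\mid\operatorname{tr}h\ne-2\},$$
with inverse $h\mapsto1+h$. Let $a_1,b_1\in\mathrm{SL}_2$ be the images of $a,b$ under this map.

The conditions on $c$ have exactly one solution. The matrix $a_1b_1-b_1a_1$ is a solution, because it is invertible and traceless, and so are its products with $a_1$ and $b_1$. Any solution inverts $a^2$ and $b^2$, and a dense subgroup of $\mathrm{PGL}_2$ has trivial centraliser, so the solution is unique. Thus
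$$\bar\Theta_j\simeq\{(a_1,b_1)\in D\mid\operatorname{tr}a_1\ne-2,\ \operatorname{tr}b_1\ne-2\}.$$
The complement of this set in $D$ is negligible, so $\delta(\bar\Theta_j)=2$. This proves Theorem 2. ∎

## 5. Proof of the main theorem

The plan is to show that every leaf has the same class as $H^\circ$ *over its own field of definition*, and then to add up over $Q$. The first step refines the tails and similarity classes of [KM17] and [KR20].

### Leaves

The group $\phi(F)$ normalises $H_\phi$, so $(\phi*h)(f)\in\phi(f)H_\phi$ for all $f\in F$. It follows that $H_\phi\subseteq H_{\phi*h}$, and equality holds because $\phi=(\phi*h)*h^{-1}$. Thus, for $h,h'\in H_\phi$ and $g\in H$,
$$H_{\phi*h}=H_\phi,\qquad(\phi*h)*h'=\phi*(hh'),\qquad{}^g(\phi*h)={}^g\phi*(ghg^{-1}).\tag{3}$$
Moreover, for $g\in H$,
$${}^g\phi\in\phi*H_\phi\iff g\in H_\phi,\qquad\text{and then}\quad{}^g\phi=\phi*\bigl(g^{\phi(x)}g^{-1}\bigr).\tag{4}$$
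Indeed, if ${}^g\phi\in\phi*H_\phi$, then $g$ centralises $\phi(\ker\deg)$ and $g\phi(f)g^{-1}\in\phi(f)H$ for all $f$. This means that $g\in H_\phi$. The converse is checked on $\ker\deg$ and on $x$.

The pairs $(\phi,h)$ with $h\in H_\phi$ form a closed subset of $\Phi\times H$. Those with $h\in H_\phi^\circ$ form a constructible subset [EGA, 9.7.12]. A constructible equivalence relation on a constructible set always has a constructible quotient [Mar02, Theorem 3.2.20]. So, by (3), we may form the quotients
$$\Phi\longrightarrow X=\Phi/(\phi\sim\phi*h,\ h\in H_\phi^\circ)\longrightarrow Q=X/H^\circ,$$
where $H$ acts on $X$ by conjugation. Cutting $Q$ into pieces, we regard it as a variety. The fibres of $\Phi\to Q$ are the leaves.

Let $z\in X$ be the image of $\phi$, and let $S_z$ be its stabiliser in $H^\circ$. By (4), we have $H_\phi^\circ\subseteq S_z\subseteq H_\phi$. Hence:

> $(*)$ *The fibre of $\Phi\to X$ over $z$ is a principal homogeneous space of $S_z^\circ$.*

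A leaf is an image of $H^\circ\times H_\phi^\circ$, so it is irreducible. By $(*)$, its dimension is $\dim(H^\circ/S_z)+\dim S_z^\circ=\dim H$.

### Assertion 3

Map $Q$ onto the constructible set of *similarity classes* $\{{}^g(\phi*h)\mid g\in H,\ h\in H_\phi\}$. We must count the leaves in one such class.

Put $A=H_\phi/H_\phi^\circ$ and $\Gamma=H/H^\circ$, and let $P\subseteq X$ be the image of $\phi*H_\phi$. By (3) and (4), the group $A$ acts on $P$ on the left by conjugation, and simply transitively on the right by $*$. The two actions satisfy
$$a(p*b)=(ap)*(aba^{-1}).$$
By (4), the image of the similarity class in $X$ is $(H\times P)/H_\phi$. So its leaves correspond to the orbits of $A$ on $\Gamma\times P$.

An element $a\in A$ has fixed points in $\Gamma\times P$ only if it maps to $1\in\Gamma$ and fixes some $p\in P$. In that case its fixed points form the set $\Gamma\times(p*C_A(a))$, of size $|\Gamma|\,|C_A(a)|$. By Burnside's lemma, the number of orbits is $|\Gamma|$ times the number of conjugacy classes of such elements $a$. This proves Assertion 3.

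### Three lemmas

From now on, points have coordinates in an algebraically closed field $\Omega\supset k$ of infinite transcendence degree. The constructions above and property $(*)$ persist over $\Omega$. The letter $K$ denotes the perfect closure of a finitely generated extension of $k$ in $\Omega$. For a point $z$, let $K_z$ be the perfect closure of $K(z)$.

For a variety $W$ over $K$, let $\mathrm{DM}(W)$ be the triangulated category of constructible Beilinson motives, with rational coefficients. We use the following facts from [CD19].

- The functors $f_!$ satisfy base change, and there are localisation triangles.
- Finite universal homeomorphisms induce equivalences.
- The category of a generic point is the colimit of the categories of its open neighbourhoods.
- $\mathrm{DM}(K)$ is Voevodsky's category of geometric motives. For a smooth $f\colon Y\to\operatorname{Spec}K$ of dimension $d$, we have $f_!\mathbb Q=M(Y)(-d)[-2d]$.

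For any variety $f\colon Y\to\operatorname{Spec}K$, put $\mu(Y)=[f_!\mathbb Q]\in K_0(\mathrm{DM}(K))$. This group is the Grothendieck group of rational Chow motives over $K$ ([Bon09], [Bon11]). By the first two facts, $\mu$ extends to constructible sets and is invariant under constructible bijections defined over $K$.

**Spreading-out lemma.** *Let $Y\to W\leftarrow Y'$ be constructible maps defined over $K$.*

(a) *If $Y_z\simeq Y'_z$ over $K_z$ for all $z\in W(\Omega)$, then $Y\simeq Y'$ over $K$.*

(b) *If $\mu(Y_z)=\mu(Y'_z)$ over $K_z$ for all $z\in W(\Omega)$, then $\mu(Y)=\mu(Y')$ over $K$.*

*Proof.* Passing to graphs and cutting into pieces, we may assume that the maps are morphisms of varieties $f$ and $f'$. By Noetherian induction, it suffices to treat some nonempty open subset of an irreducible $W$. Let $z$ be a generic point.

In (a), the bijection is given by formulas involving rational functions of $z$ and, in characteristic $p$, their $p$-power roots. The points at which these formulas define a bijection form a constructible set over $K$. This set contains $z$, so it contains a nonempty open subset.

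In (b), the element $[f_!\mathbb Q]-[f'_!\mathbb Q]$ of $K_0(\mathrm{DM}(W))$ vanishes over $K_z$. Since $K_0$ commutes with filtered colimits, it vanishes over some nonempty open subset. Now push forward to $\operatorname{Spec}K$. ∎

Let $L$ be a connected affine group over $K$, and let $\Gamma_K=\operatorname{Gal}(\bar K/K)$. Give $L(\bar K)$ the discrete topology. Call a subgroup $\Pi\subseteq L(\bar K)\rtimes\Gamma_K$ *admissible* if it is open, it maps onto $\Gamma_K$, and $S=\Pi\cap L(\bar K)$ is Zariski closed. By Galois descent, such a subgroup defines a $K$-form of the quasi-projective variety $L/S$. We call these forms *homogeneous spaces*. Inclusions of admissible subgroups give equivariant morphisms between them.

Suppose that $L$ acts transitively and constructibly on a constructible set over $K$. The stabiliser in $L(\bar K)\rtimes\Gamma_K$ of a $\bar K$-point is admissible, since constructible subgroups are closed. So the set is equivariantly equidecomposable over $K$ with a homogeneous space, and we identify the two.

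The next lemma is a version of a theorem of Springer [Spr66, Theorem 3.4]; for its use with homogeneous spaces see [DLA19]. We include a proof, following Springer's method, because we need the fibres to be connected.

**Lemma 3.** *For every homogeneous space $W$ of $L$, there is a homogeneous space $Z$ with finite stabilisers and an equivariant morphism $Z\to W$ over $K$ such that the identity component of the stabiliser of each point of $W$ acts transitively on the fibre over that point.*

*Proof.* Let $W$ correspond to $\Pi$, with $S=\Pi\cap L(\bar K)$. Among the admissible subgroups $\Pi_1\subseteq\Pi$ with $\Pi_1S^\circ=\Pi$, choose one for which $S_1=\Pi_1\cap L(\bar K)$ has least dimension. Since $S=S^\circ S_1$, it suffices to show that $S_1$ is finite.

Let $B$ be a Borel subgroup of $S_1^\circ$, and let $\Pi_2$ be its normaliser in $\Pi_1$. Borel subgroups are conjugate, so $\Pi_2S_1^\circ=\Pi_1$. The subgroup $\Pi_2$ is admissible, and the identity component of $\Pi_2\cap L(\bar K)$ is $B$. By minimality, $S_1^\circ=B$ is solvable.

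Suppose that $B\ne1$. Then $M=B/[B,B]$ has positive dimension, and there is an extension
$$1\to M(\bar K)\to\Pi_1/[B,B]\to\Sigma\to1,$$
in which $\Sigma=\Pi_1/B$ is profinite and $M(\bar K)$ is a discrete $\Sigma$-module. The quotient of $M(\bar K)$ by its torsion is a vector space over $\mathbb Q$, so its second cohomology vanishes. Hence the extension has a continuous set-theoretic section whose cocycle takes torsion values.

This cocycle takes only finitely many values, and each of them has a finite $\Sigma$-orbit. So they lie in a finite $\Sigma$-invariant subgroup $M_1$. The product of $M_1$ and the image of the section is an open subgroup. Its preimage $\Pi_3\subseteq\Pi_1$ is admissible and satisfies $\Pi_3B=\Pi_1$. The group $\Pi_3\cap L(\bar K)$ has dimension $\dim[B,B]<\dim B$, contrary to minimality. ∎

**Lemma 4.** *If $Z$ is a homogeneous space of $L$ with finite stabilisers, then $\mu(Z)=\mu(L)$ over $K$.*

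*Proof.* Both varieties are smooth of the same dimension $d$, so it suffices to show that $M(L)\cong M(Z)$. Choose a closed point of $Z$, with residue field $K'$. The transpose of the finite étale map $L_{K'}\to L$, followed by the orbit map $L_{K'}\to Z$, gives a morphism $\gamma\colon M(L)\to M(Z)$.

With rational coefficients, we may check over $\bar K$ that $\gamma$ is an isomorphism. There $Z=L/A$ with $A$ finite, and
$$\gamma=\rho\circ(r_{g_1}+\dots+r_{g_n}),\qquad n=[K':K],$$
where $\rho$ is induced by the projection and $r_g$ by right translation by $g$.

We claim that every product of more than $d$ operators of the form $r_g-1$ is zero. Let $M'$ be the fibre of the augmentation $M(L)\to\mathbb Q$. The Bruhat cells of $L$ are products of affine spaces and tori. By the Gysin triangles, $M'$ lies in the triangulated subcategory generated by $\mathbb Q(1),\dots,\mathbb Q(d)$.

The morphism $[g]-[1]\colon\mathbb Q\to M(L)$ factors through $M'$. So a product of $m$ operators $r_g-1$ factors through a morphism $M(L)\otimes M'^{\otimes m}\to M(L)$. The source is built from Tate twists of order at least $m$, and the target from twists of order at most $d$. Since $\operatorname{Hom}(\mathbb Q(i),\mathbb Q(j)[s])=0$ for $i>j$, this morphism vanishes when $m>d$.

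It follows that $r_{g_1}+\dots+r_{g_n}$ is $n$ plus a nilpotent operator, so it is invertible. For $a\in A$, the operator $r_a$ is unipotent and of finite order, so it is the identity. The motive $M(L/A)$ is the object of $A$-coinvariants of $M(L)$, so $\rho$ is an isomorphism too. ∎

### Assertions 1 and 2

Fix $q\in Q(\Omega)$ and put $K=k_q$. Let $Y$ be the leaf over $q$, and let $W=X_q$ be its image in $X$. Thus $W$ is a homogeneous space of $H^\circ$ over $K$. By the spreading-out lemma, applied to $\Phi\to Q\leftarrow H^\circ\times Q$, it suffices to prove that $\mu(Y)=\mu(H^\circ)$ over $K$, and that $Y\simeq H^\circ$ over $K$ when $H^\circ$ is solvable.

Take $Z\to W$ from Lemma 3, and let $z\in W(\Omega)$. The group $S_z^\circ$ is defined over the perfect field $K_z$. Both $Y_z$ and $Z_z$ are homogeneous spaces of this group with finite stabilisers, the first by $(*)$ and the second by Lemma 3. Lemma 4 gives
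$$\mu(Y_z)=\mu(S_z^\circ)=\mu(Z_z)\quad\text{over }K_z.$$
By the spreading-out lemma and Lemma 4 once more,
$$\mu(Y)=\mu(Z)=\mu(H^\circ)\quad\text{over }K.$$
This proves Assertion 1.

Now let $H^\circ$ be solvable. We use a theorem of Rosenlicht ([Ros63, Theorem 5]; see [Bri21, Theorem 1]): over any field, a homogeneous space of a split solvable group is isomorphic to $\mathbb A^m\times\mathbb G_m^n$. Here $n$ is the dimension of the quotient of the space by the unipotent radical, that is, the rank of the group minus the rank of a stabiliser.

The group $H^\circ$ is split because it is defined over $k$. Each $S_z^\circ$ is split over $K_z$: its unipotent radical is split since the field is perfect, and its maximal torus quotient is isogenous to a subtorus of a split torus. The groups $S_z^\circ$ with $z\in W(\Omega)$ are conjugate, so they have a common dimension $s$ and a common rank $e$. Put $d=\dim H^\circ$, and let $r$ be the rank of $H^\circ$. Rosenlicht's theorem gives
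$$Y_z\simeq\mathbb A^{s-e}\times\mathbb G_m^{e}\ \text{ over }K_z,\qquad W\simeq\mathbb A^{(d-s)-(r-e)}\times\mathbb G_m^{r-e}\ \text{ over }K.$$
By the spreading-out lemma,
$$Y\simeq W\times\mathbb A^{s-e}\times\mathbb G_m^e\simeq\mathbb A^{d-r}\times\mathbb G_m^r\simeq H^\circ\quad\text{over }K.$$
This proves Assertion 2, and with it the main theorem. ∎

## References

[AM72] M. Artin, D. Mumford, Some elementary examples of unirational varieties which are not rational, Proc. London Math. Soc. 25 (1972), 75–95.

[BR16] K. Behrend, P. Ronagh, The eigenvalue spectrum of the inertia operator, arXiv:1612.00556.

[Bit04] F. Bittner, The universal Euler characteristic for varieties of characteristic zero, Compos. Math. 140 (2004), 1011–1032.

[Bon09] M. V. Bondarko, Differential graded motives: weight complex, weight filtrations and spectral sequences for realizations; Voevodsky versus Hanamura, J. Inst. Math. Jussieu 8 (2009), 39–97.

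[Bon11] M. V. Bondarko, $\mathbb Z[1/p]$-motivic resolution of singularities, Compos. Math. 147 (2011), 1434–1446.

[Bri21] M. Brion, Homogeneous varieties under split solvable algebraic groups, arXiv:2101.12452.

[BKV19] E. K. Brusyanskaya, A. A. Klyachko, A. V. Vasil'ev, What do Frobenius's, Solomon's, and Iwasaki's theorems on divisibility in groups have in common?, Pacific J. Math. 302 (2019), 437–452.

[CD19] D.-C. Cisinski, F. Déglise, Triangulated categories of mixed motives, Springer, 2019.

[CGP15] B. Conrad, O. Gabber, G. Prasad, Pseudo-reductive groups, 2nd ed., Cambridge Univ. Press, 2015.

[CRS22] T. Chinburg, A. W. Reid, M. Stover, Azumaya algebras and canonical components, Int. Math. Res. Not. (2022). arXiv:1706.00952.

[DLA19] C. Demarche, G. Lucchini Arteche, Le principe de Hasse pour les espaces homogènes : réduction au cas des stabilisateurs finis, Compos. Math. 155 (2019). arXiv:1704.08646.

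[EGA] A. Grothendieck, Éléments de géométrie algébrique IV, troisième partie, Publ. Math. IHÉS 28 (1966).

[Eke09] T. Ekedahl, The Grothendieck group of algebraic stacks, arXiv:0903.3143.

[GRV12] C. Gordon, F. Rodriguez-Villegas, On the divisibility of $\#\operatorname{Hom}(\Gamma,G)$ by $|G|$, J. Algebra 350 (2012), 300–307.

[KM14] A. A. Klyachko, A. A. Mkrtchyan, How many tuples of group elements have a given property? With an appendix by D. V. Trushin, Internat. J. Algebra Comput. 24 (2014), 413–428.

[KM17] A. A. Klyachko, A. A. Mkrtchyan, Strange divisibility in groups and rings, Arch. Math. 108 (2017), 441–451.

[KR20] A. A. Klyachko, M. A. Ryabtseva, The dimension of solution sets to systems of equations in algebraic groups, Israel J. Math. 237 (2020). arXiv:1903.05236.

[Mar02] D. Marker, Model theory: an introduction, Springer, 2002.

[Poo02] B. Poonen, The Grothendieck ring of varieties is not a domain, Math. Res. Lett. 9 (2002), 493–497.

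[Pro18] Yu. G. Prokhorov, The rationality problem for conic bundles, Russian Math. Surveys 73 (2018). arXiv:1712.05564.

[Ros63] M. Rosenlicht, Questions of rationality for solvable algebraic groups over nonperfect fields, Ann. Mat. Pura Appl. (1963), 97–120.

[Sar83] V. G. Sarkisov, On conic bundle structures, Math. USSR-Izv. 20 (1983), 355–390.

[Solo69] L. Solomon, The solutions of equations in groups, Arch. Math. 20 (1969), 241–247.

[Spr66] T. A. Springer, Nonabelian $H^2$ in Galois cohomology, Proc. Sympos. Pure Math. 9, Amer. Math. Soc., 1966, 164–182.

[Ste75] R. Steinberg, Torsion in reductive groups, Adv. Math. 15 (1975), 63–92.
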